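\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}_\Phi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\Gbar}{\overline{G}}

\title{A short proof of second order convergence for splitting schemes
of piecewise deterministic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bertazzi, Dobson and Monmarch\'e
that the drift--jump--drift splitting of a piecewise deterministic Markov
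process has weak order two. Over one step, the process and the scheme solve
the same integral equation, with two different clocks for the drift. Three
substitutions into this equation show that, up to third order terms, the
outcome depends only on the mean of the clock, and the two clocks have the
same mean. The argument is self-contained, allows unbounded jump rates, and
uses only part of the original hypotheses.
\end{abstract}

\section{Introduction}\label{sec:intro}

A piecewise deterministic Markov process (PDMP) moves along the solutions of
an ordinary differential equation and jumps at random times
\citep{Davis1984}. Such processes underlie several Markov chain Monte Carlo
algorithms, among them the Zig-Zag and Bouncy Particle samplers. Let $E$ be a
Borel subset of a Euclidean space, $\Phi$ a vector field whose flow
$(\varphi_t)_{t\ge0}$ preserves $E$, $\lambda:E\to[0,\infty)$ a continuous
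jump rate and $Q$ a probability kernel on $E$. The corresponding PDMP
$(Z_t)_{t\ge 0}$ has generator
\[
  \cL=D+J,\qquad Df=\langle\Phi,\nabla f\rangle,\qquad Jf=\lambda\,(Qf-f).
\]
We write $\cP_tf(z)=\E_z[f(Z_t)]$ for its transition semigroup,
$T_tf=f\circ\varphi_t$ for the semigroup of the drift $D$, and $K_t$ for that
of the pure jump process with generator $J$. Should either process explode,
it is killed, and test functions vanish at the cemetery state.

Given a step size $\delta>0$, the splitting scheme \textbf{DJD} of
\citet{BDM} is the Markov chain $(\Zbar_{t_n})_{n\ge0}$, $t_n=n\delta$, with
transition kernel
\begin{equation}\label{eq:scheme}
  S_\delta=T_{\delta/2}K_\delta T_{\delta/2}.
\end{equation}
They also allow the jump part of a step to be stopped after its second jump,
and we call this the \emph{capped} scheme. Their main theorem bounds the weak
error over a fixed time horizon by a multiple of $\delta^2$. The purpose of
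this paper is to prove that theorem more simply.

\subsubsection*{Main contributions of the paper}
\begin{itemize}
\item We prove the weak error bound of \citet[Section 2]{BDM}, restated as
Theorem~\ref{thm:weakerror}, by one computation that covers the process and
the scheme together (Proposition~\ref{prop:clock}). No cancellation between
separate expansions has to be checked.
\item The proof dispenses with the $L^2$ theory of the generator, with the
restriction of the test function to its domain, and with the hypotheses on
$D\Phi$ and $D\cL\cP_tg$.
\item The same computation handles the scheme \textbf{JDJ}, and gives a bound
that is uniform in time when the semigroup and its derivatives converge at an
integrable rate (Corollary~\ref{cor:variants}).
\end{itemize}

\subsubsection*{Organisation of the paper}
Section~\ref{sec:main} lists the assumptions and the results, and
Section~\ref{sec:strategy} explains the idea. Complete proofs are in
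Appendix~\ref{app:proofs}.

\subsubsection*{Comparison to related works}
\textit{Comparison to PDMP based approaches.}
The proof in \citet[Appendix B.1]{BDM} builds on \citet{BBD}. It decomposes a
step according to the number of jumps, expands the rate, the survival
probabilities, the kernel and the semigroup in three separate expressions,
and matches the second order terms group by group. \citet{GJM} treat a
related process with a diffusive part, and describe their finite time
analysis as close to that proof. We are not aware of any other proof of the
theorem. From the original argument we keep two things: the telescoping sum
that reduces the problem to one step, which is classical
\citep{TalayTubaro}, and the choice of leaving the pure drift term
$T_\delta f$ unexpanded. We replace the one-step estimate, which is where
nearly all of the work lies.

\textit{Comparison to operator splitting approaches.}
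The analysis of Strang splitting through Duhamel's formula is due to
\citet{JahnkeLubich}. They take one of the two operators to be bounded,
expand the exact and the split evolutions separately, and estimate the
resulting quadrature errors by commutators. Two unbounded operators are
treated by \citet{HansenOstermann}, and by \citet{IserlesKropielnicka}, who
give an exact error formula with double commutators. To use that formula here
one would first need derivative estimates for $K_t$ and moment bounds for
$\cP_t$. Neither is among the assumptions, and our proof of
Theorem~\ref{thm:weakerror} needs neither.

The view of a splitting scheme as the original equation run with different
clocks goes back at least to \citet{GyongyKrylov}, and \citet{Engblom} used
it for the strong error of jump processes. Condition \eqref{eq:mean} below is
a simple case of the matching of iterated integrals in \citet{Foster}. Our
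contribution is to insert the clock into Duhamel's formula, for the drift
alone. In that form the remainders are never differentiated, so unbounded
rates cause no difficulty.

\section{Convergence of the splitting scheme}\label{sec:convergence}

\subsection{Main results}\label{sec:main}

We use the function spaces of \citet{BDM}. If $h$ is continuous on $E$ and
$t\mapsto h(\varphi_t(z))$ is continuously differentiable for each $z$, then
$Dh(z)$ denotes the derivative of this map at $t=0$. Set $w_m(z)=1+|z|^m$.
The space $\C^{k,m}$ consists of the functions that are $k$ times
continuously differentiable along the flow and satisfy
\[
  \|h\|_{k,m}:=\sup_{z\in E}\frac{1}{w_m(z)}\sum_{\ell=0}^k|D^\ell h(z)|<\infty .
\]
The letter $C$ stands for constants whose value may vary.

\begin{assumption}\label{ass:flow}
The vector field $\Phi$ is globally Lipschitz.
\end{assumption}

\begin{assumption}\label{ass:rate}
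We have $\lambda\in\C^{2,m_\lambda}$ for some $m_\lambda\in\N$.
\end{assumption}

\begin{assumption}\label{ass:kernel}
For each $m\in\N$, the derivative $DQh=D(Qh)$ is well defined for
$h\in\C^{1,m}$, and there is a constant $C$ such that $Qw_m\le Cw_m$ and, for
$t\in[0,1]$,
\begin{align}
  |T_tQh-Qh|&\le Ct\,w_m\|h\|_{1,m} && \text{for } h\in\C^{1,m},\label{eq:Q1}\\
  |T_tQh-Qh-tDQh|&\le Ct^2w_m\|h\|_{2,m} && \text{for } h\in\C^{2,m}.\label{eq:Q2}
\end{align}
\end{assumption}

\begin{assumption}\label{ass:semigroup}
There are $C,R\ge0$ and $m_{\cP}\in\N$ such that, for $g\in\C^{2,0}$ and
$t\ge0$, the function $\cP_tg$ is twice continuously differentiable along the
flow and
\[
  |D\cP_tg|+|D^2\cP_tg|\le Ce^{Rt}w_{m_{\cP}}\|g\|_{2,0}.
\]
\end{assumption}

\begin{assumption}\label{ass:moments}
For each $M\in\N$ there is a function $\Gbar_M$ such that
$\E_z[|\Zbar_{t_k}|^m]\le\Gbar_M(z)$ for all $k\ge0$, $0\le m\le M$ and
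$z\in E$.
\end{assumption}

Each of these five assumptions is implied by its counterpart in
\citet[Section 2]{BDM}, so the next statement contains their theorem.

\begin{theorem}[\citealp{BDM}]\label{thm:weakerror}
Consider the scheme \textbf{DJD}, capped or not, under
Assumptions~\ref{ass:flow}--\ref{ass:moments}. There exist $C,R\ge0$ and
$M\in\N$ such that, for all $g\in\C^{2,0}$, $z\in E$, $\delta>0$ and
$n\in\N$,
\[
  \sup_{k\le n}\big|\E_z[g(Z_{t_k})]-\E_z[g(\Zbar_{t_k})]\big|
  \le Ce^{Rt_n}\,\Gbar_M(z)\,\delta^3n\,\|g\|_{2,0}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:theorem}.
\end{proof}

The proof has two by-products. \citet{BDM} anticipated that convergence of
the derivatives of the semigroup should give a bound uniform in time. Part
(b) is a statement of this kind. It is conditional: we do not verify the
convergence for any particular sampler.

\begin{corollary}\label{cor:variants}
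\emph{(a)} Theorem~\ref{thm:weakerror} also holds for the scheme
\textbf{JDJ}, with kernel $K_{\delta/2}T_\delta K_{\delta/2}$, when
Assumption~\ref{ass:moments} is imposed on that chain.

\emph{(b)} Consider the uncapped scheme \textbf{DJD} under
Assumptions~\ref{ass:flow}--\ref{ass:kernel} and~\ref{ass:moments}. Suppose
that neither process explodes and that, for some $m$, we have
$\cP_sw_m+K_sw_m\le Cw_m$ for all $s\le1$. Let $g$ be bounded and satisfy
$\|\cP_tg-c\|_{2,m}\le\kappa(t)$ for all $t\ge0$, where $c$ is a constant and
$\kappa$ is positive, non-increasing and integrable. Then there are $C,M$
such that, for $\delta\le1$,
\[
  \sup_{k\ge0}\big|\E_z[g(Z_{t_k})]-\E_z[g(\Zbar_{t_k})]\big|
  \le C\,\Gbar_M(z)\,\delta^2\Big(\kappa(0)+\int_0^\infty\kappa(t)\,dt\Big).
\]
\end{corollary}
\begin{proof}
See Appendix~\ref{app:corollary}.
\end{proof}

\subsection{Proof strategy}\label{sec:strategy}

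A \emph{clock} is a non-decreasing map $a:[0,\delta]\to[0,\delta]$. The value
$a(s)$ is the amount of drift that has been applied when the jumps have acted
for a time $s$. To a clock and a function $f$ we associate the equation
\begin{equation}\label{eq:clock}
  u_s=T_{a(s)}f+\int_0^sT_{a(s)-a(r)}Ju_r\,dr,\qquad 0\le s\le\delta .
\end{equation}
The step is completed by applying the remaining drift, which gives
$T_{\delta-a(\delta)}u_\delta$. By Duhamel's formula, both the process and the
scheme are of this form:
\begin{center}
\begin{tabular}{lccc}
 & $a(s)$ & $u_s$ & $T_{\delta-a(\delta)}u_\delta$\\[2pt]
\hline
PDMP & $s$ & $\cP_sf$ & $\cP_\delta f$\\
\textbf{DJD} & $\delta/2$ & $K_sT_{\delta/2}f$ & $S_\delta f$
\end{tabular}
\end{center}
We shall see that, up to an error of order $\delta^3$, the clock enters
$T_{\delta-a(\delta)}u_\delta$ only through its integral. The one-step
estimate follows because both clocks satisfy
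\begin{equation}\label{eq:mean}
  \int_0^\delta a(s)\,ds=\frac{\delta^2}{2}.
\end{equation}

\appendix

\section{Proofs of Section~\ref{sec:convergence}}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:weakerror}}\label{app:theorem}

\subsubsection*{Preliminary computation}

Fix $m\in\N$ and let $\delta\le1$. We write $\cO(\delta^k)$ for a function on
$E$ bounded in absolute value by $C\delta^kw_M$, where $C$ and $M$ depend only
on $m,\Phi,\lambda,Q$. In particular, the bound is uniform in any time
variables ranging over $[0,\delta]$. Assumption~\ref{ass:flow} and
Gr\"onwall's lemma give $T_tw_M\le Cw_M$ for $t\le1$. Also $Qw_M\le Cw_M$ and
$\lambda=\cO(1)$. Hence we have the following rule, used throughout:
\[
  \text{the operators $T_t$ (for $t\le 1$), $Q$ and $J$ map
  $\cO(\delta^k)$ to $\cO(\delta^k)$.}
\]
We need Duhamel's formula, which is standard, and Taylor's formula along the
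flow.

\begin{lemma}\label{lem:duhamel}
For bounded measurable $f$ and $t\ge0$ we have, pointwise on $E$,
\[
  \cP_tf=T_tf+\int_0^tT_{t-s}J\cP_sf\,ds,\qquad K_tf=f+\int_0^tJK_sf\,ds .
\]
\end{lemma}
\begin{proof}
Fix $z$. For $s\in[0,t]$, let $y(s)$, $q(s)$ and $\ell(s)$ be the values of
$\cP_sf$, $Q\cP_sf$ and $\lambda$ at the point $\varphi_{t-s}(z)$. Start the
process at that point and condition on its first jump time, written as $s-r$
when it is at most $s$. This gives
\[
  y(s)=e^{-\int_0^s\ell}\,y(0)+\int_0^se^{-\int_r^s\ell}\,\ell(r)q(r)\,dr .
\]
So $y$ is absolutely continuous, and
$y'(s)=\ell(s)(q(s)-y(s))=T_{t-s}J\cP_sf(z)$ almost everywhere. Integrating
over $[0,t]$ gives the first identity. The second is the case $\Phi=0$.
\end{proof}

\begin{lemma}\label{lem:taylor}
If $\|f\|_{2,m}\le1$ and $t\in[0,\delta]$, then
\begin{align}
  T_th&=h+tDh+\cO(\delta^2) &&\text{for } h\in\{f,\,Jf\},\label{eq:T2}\\
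  T_th&=h+\cO(\delta) &&\text{for } h\in\{f,\,Jf,\,JDf,\,J^2f\}.\label{eq:T1}
\end{align}
\end{lemma}
\begin{proof}
The expansion \eqref{eq:T2} holds for $f$ and $\lambda$ by Taylor's formula
along the flow, and for $Qf$ by \eqref{eq:Q2}. These three functions and their
first derivatives are continuous and $\cO(1)$. Indeed, by \eqref{eq:Q2},
$DQf$ is the locally uniform limit of the quotients $(T_tQf-Qf)/t$, which
\eqref{eq:Q1} bounds. Multiplying the expansions of $\lambda$ and $Qf-f$ gives
\eqref{eq:T2} for $Jf$, and the product rule gives
$\|Jf\|_{1,m+m_\lambda}\le C$.

Thus each $h\in\{f,Df,Jf\}$ has $\|h\|_{1,m+m_\lambda}\le C$. The expansion
\eqref{eq:T1} then holds for $h$ and $\lambda$ by the mean value theorem, for
$Qh$ by \eqref{eq:Q1}, and hence for the product $Jh=\lambda(Qh-h)$.
\end{proof}

\subsubsection*{Expansion over one step}

\begin{proposition}\label{prop:clock}
Let $\|f\|_{2,m}\le1$, let $a$ be a clock satisfying \eqref{eq:mean}, and let
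$(s,z)\mapsto u_s(z)$ be a measurable solution of \eqref{eq:clock} with
$|u_s|\le w_m$. Then
\begin{equation}\label{eq:expansion}
  T_{\delta-a(\delta)}u_\delta
  =T_\delta f+\delta Jf+\frac{\delta^2}{2}\big(DJf+JDf+J^2f\big)+\cO(\delta^3).
\end{equation}
\end{proposition}
\begin{proof}
We substitute three times into \eqref{eq:clock}, using
Lemma~\ref{lem:taylor} each time. First, $u_r=\cO(1)$ gives
\[
  u_s=T_{a(s)}f+\cO(\delta)=f+\cO(\delta).
\]
The integrand in \eqref{eq:clock} is therefore
$T_{a(s)-a(r)}Jf+\cO(\delta)=Jf+\cO(\delta)$, so that
\[
  u_s=f+a(s)Df+sJf+\cO(\delta^2).
\]
Finally, take \eqref{eq:clock} at time $\delta$ and apply
$T_{\delta-a(\delta)}$:
\begin{align*}
  T_{\delta-a(\delta)}u_\delta-T_\delta f
  &=\int_0^\delta T_{\delta-a(s)}\big[Jf+a(s)JDf+sJ^2f\big]\,ds+\cO(\delta^3)\\
  &=\int_0^\delta\big[Jf+(\delta-a(s))DJf+a(s)JDf+sJ^2f\big]\,ds+\cO(\delta^3).
\end{align*}
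By \eqref{eq:mean}, each of $\delta-a(s)$, $a(s)$ and $s$ has integral
$\delta^2/2$.
\end{proof}

\subsubsection*{Conclusion}

Suppose that $\|f\|_\infty+\|f\|_{2,m}\le1$. By Lemma~\ref{lem:duhamel}, the
functions $u_s=\cP_sf$ and $u_s=K_sT_{\delta/2}f$ solve \eqref{eq:clock} for
the clocks $a(s)=s$ and $a(s)=\delta/2$ respectively, and both are bounded by
$1$. By Proposition~\ref{prop:clock}, $\cP_\delta f$ and $S_\delta f$ have the
same expansion \eqref{eq:expansion}. By homogeneity, every bounded
$f\in\C^{2,m}$ satisfies
\begin{equation}\label{eq:local}
  |S_\delta f-\cP_\delta f|\le C\delta^3w_M\big(\|f\|_\infty+\|f\|_{2,m}\big).
\end{equation}
The same bound holds if $S_\delta$ is the kernel of the capped scheme. Indeed,
the cap matters only if the first three holding times of the jump process are
all at most $\delta$, which has probability at most
$\delta^3\lambda\,Q(\lambda\,Q\lambda)=\cO(\delta^3)$. For $\delta>1$,
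\eqref{eq:local} is immediate, since its left side is at most $2\|f\|_\infty$.

Now take $m=m_{\cP}$ and $g\in\C^{2,0}$. Since
$\|\cP_tg\|_\infty\le\|g\|_\infty\le2\|g\|_{2,0}$,
Assumption~\ref{ass:semigroup} gives
$\|\cP_tg\|_\infty+\|\cP_tg\|_{2,m}\le Ce^{Rt_n}\|g\|_{2,0}$ for $t\le t_n$.
For $k\le n$ we have
\begin{equation}\label{eq:telescope}
  S_\delta^kg-\cP_{t_k}g
  =\sum_{j=0}^{k-1}S_\delta^{j}\,(S_\delta-\cP_\delta)\,\cP_{t_{k-1-j}}g .
\end{equation}
Assumption~\ref{ass:moments} gives $S_\delta^jw_M\le2\Gbar_M$. So by
\eqref{eq:local} each summand is bounded in absolute value by
$Ce^{Rt_n}\Gbar_M\delta^3\|g\|_{2,0}$. There are at most $n$ summands, and
Theorem~\ref{thm:weakerror} follows. \qed

\subsection{Proof of Corollary~\ref{cor:variants}}\label{app:corollary}

(a) For $s\le\delta/2$ put $a(s)=0$ and $u_s=K_sf$. For $s>\delta/2$ put
$a(s)=\delta$ and $u_s=K_{s-\delta/2}T_\delta K_{\delta/2}f$. This clock
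satisfies \eqref{eq:mean}, and $|u_s|\le\|f\|_\infty$.
Lemma~\ref{lem:duhamel} gives \eqref{eq:clock} directly for $s\le\delta/2$.
For $s>\delta/2$ it gives $u_s=T_\delta u_{\delta/2}+\int_{\delta/2}^sJu_r\,dr$,
which becomes \eqref{eq:clock} on inserting the equation for $u_{\delta/2}$.
Hence \eqref{eq:local} holds for the kernel
$K_{\delta/2}T_\delta K_{\delta/2}$, and the rest of the proof is unchanged.

(b) For bounded $f\in\C^{2,m}$ and $s\le\delta\le1$, both $|\cP_sf|$ and
$|K_sT_{\delta/2}f|$ are now at most $Cw_m\|f\|_{2,m}$. So
Proposition~\ref{prop:clock} yields \eqref{eq:local} without the term
$\|f\|_\infty$. Since $S_\delta-\cP_\delta$ annihilates constants, we may
replace $g$ by $g-c$ on the right of \eqref{eq:telescope}. That sum is then
bounded by
\[
  C\,\Gbar_M\,\delta^3\sum_{j\ge0}\kappa(j\delta)
  \le C\,\Gbar_M\,\delta^2\Big(\kappa(0)+\int_0^\infty\kappa(t)\,dt\Big),
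\]
as claimed. \qed

\end{document}
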